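\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\capp}{Cap}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Cram\'er's theorem for sums of local statistics with random range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We prove Cram\'er's tail expansion, with the skewness correction and all higher corrections, for sums of $n$ local statistics whose range of dependence is random and unbounded. Such sums include the stabilizing functionals of geometric probability. Under exponential moment conditions on the summands and on the volume of the range, we obtain the classical relative error $O((1+x)/\sqrt n)$ in the classical zone $x\le c\sqrt n$. For summands bounded above, finitely many moments already give this error for $x\le n^{1/2-\varepsilon}$. For bounded summands in dimension $d$ whose radius has tail $\exp(-cr^\beta)$, $\beta<d$, the relative error vanishes for $x=o(\sqrt n(\log n)^{-(d-\beta)/(2\beta)})$, and this zone is best possible. Applications include random sequential packing, nearest neighbour graphs, and the volume and vertex number of random polytopes.

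\medskip
\noindent{\bf AMS 2020 subject classification:} 60F10, 60D05, 60F05

\noindent{\bf Keywords and phrases:}
Cram\'er-type moderate deviations, skewness correction, stabilization, cluster expansion, random polytopes, random sequential packing

\section{Introduction}

Let $W$ be the standardized sum of $n$ i.i.d.\ random variables whose moment generating function is finite near the origin. By the theorem of Cram\'er and Petrov (see Petrov (1975), Chapter VIII),
\begin{equation}\label{iid}
\frac{P(W>x)}{(1-\Phi(x))e^{\Psi(x)}}=1+O\Big(\frac{1+x}{\sqrt n}\Big)\quad\text{for }0\le x\le c\sqrt n .
\end{equation}
Here $\Phi$ is the standard normal distribution function, $\Psi(x)=\gamma x^3/6+\cdots$ is the Cram\'er series, and $\gamma=EW^3$. Dropping $\Psi$ gives the normal approximation for $x=o(n^{1/6})$. Keeping its first term gives the skewness correction
\begin{equation}\label{skew}
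\frac{P(W>x)}{(1-\Phi(x))e^{\gamma x^3/6}}=1+O\Big(\frac{1+x}{\sqrt n}+\frac{x^4}{n}\Big)\quad\text{for }0\le x\le n^{1/4}.
\end{equation}

Fang, Luo and Shao (2019) established the skewness correction for sums of bounded statistics, each depending on a fixed small set of independent variables. They observed that their error, $(1+x^2)/\sqrt n$ in the above scaling, is not optimal and that their method stops at $n^{1/4}$. Stein's method has since been taken further by Liu and Zhang (2023) and Liu, Liu and Lu (2026). For neighbourhoods of bounded size, \eqref{iid} itself follows from cumulant bounds; see Heinrich (1990), F\'eray, M\'eliot and Nikeghbali (2016), and D\"oring, Jansen and Schubert (2022).

In many applications the neighbourhoods are not fixed. How far one must look to find a nearest neighbour, or to decide whether a point is a vertex of a convex hull, depends on the sample. Sums of such statistics are called stabilizing functionals. Their absolute errors in normal approximation are well understood (Penrose and Yukich (2001); Lachi\`eze-Rey, Schulte and Yukich (2019)), but their relative errors are not. The general results, due to Eichelsbacher, Rai\v c and Schreiber (2015) and Fenzl (2019), bound the $k$th cumulant by $C^kn(k!)^{1+\nu}$, where $\nu>0$ depends on the dimension and on the tails of the summands and radii. This yields the normal approximation for $x=o(n^{1/(6+12\nu)})$, and a moderate deviation principle for $x=o(n^{1/(2+4\nu)})$.

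We remove this loss. Theorem \ref{tA} gives \eqref{iid} in full when the volume of the neighbourhood has an exponential tail, for both Poisson and fixed sample sizes. Theorem \ref{tB} shows that exponential tails are largely unnecessary. For bounded summands, finitely many moments of the radius give \eqref{iid} up to $n^{1/2-\varepsilon}$, and the moderate deviation principle for all $x=o(\sqrt n)$. For stretched exponential tails the zone in \eqref{iid} shrinks by an explicit power of $\log n$, and Theorem \ref{tC} shows that this power is exact.

The proofs rest on a zero-free disc for the moment generating function. We obtain it by a polymer expansion and an induction in the manner of Gruber and Kunz (1971) and Dobrushin (1996). For heavier tails, the key observation is that a large radius can be detected locally. The sum is therefore dominated by a sum of finite range, which equals it with high probability even after exponential tilting. A blocking argument then finds the exact zone. It uses an inequality of Marton (1996), which Chazottes, Gallo and Takahashi (2026) applied in a similar way to prove concentration for finitary codings. To reach the optimal error we condition on the complement of a sparse set, as in Dobrushin and Tirozzi (1977). Like Fang, Luo and Shao, we draw the necessary non-degeneracy from the Efron--Stein inequality.

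Three other lines of work are close to ours.
(a) Baryshnikov, Eichelsbacher, Schreiber and Yukich (2008) used cluster expansions to prove moderate deviation principles, at the logarithmic level, for particular packing and nearest neighbour functionals. Heinrich (2005) obtained Cram\'er asymptotics for the volume of a Boolean model, and Ott (2020) derived analyticity of the Ising pressure from a representation with random range.
(b) For random polytopes, Vu (2005) proved concentration inequalities. Grote and Th\"ale (2018) proved cumulant bounds with $\nu>0$ for Poisson samples in a ball.
(c) Jirak (2026) proved Cram\'er-type results for stationary sequences under physical dependence conditions, which are of a different kind from ours.

Section 2 contains the theorems and their applications. Section 3 establishes the zero-free disc, and Section 4 derives the theorems from it.

\section{Main results}

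\subsection{General relative-error bounds}

Let $\Lambda\subset\Z^d$ have $n$ points, and let $X=(X_i)_{i\in\Lambda}$ be independent random elements of Polish spaces. We write $|\cdot|$ for the maximum norm of a vector and for the cardinality of a set. Put $B(i,r)=\{j\in\Z^d:|j-i|\le r\}$.

Let $\xi_i$ and $R_i\in\{1,2,\dots\}$ be functions of $X$. We call $\xi_i$ a \emph{score at $i$ with radius $R_i$} if, for every $r$,
\begin{equation}\label{score}
\one(R_i=r)\text{ and }\xi_i\one(R_i=r)\text{ are functions of }(X_j)_{j\in B(i,r)\cap\Lambda}.
\end{equation}
This is the usual notion of stabilization. Indeed, the least $r\ge1$ such that no change of $X$ outside $B(i,r)$ alters $\xi_i$ satisfies \eqref{score}. (It is universally measurable, which suffices.) We always cut radii off at $1+\operatorname{diam}\Lambda$.

For real scores $\xi_i$, $i\in\Lambda$, let
\[
T=\sum_{i\in\Lambda}\xi_i,\qquad\sigma^2=\Var T,\qquad W=(T-ET)/\sigma .
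\]
For $x\ge0$ define
\begin{gather*}
I(x)=\sup_{t\ge0}\{tx-\log Ee^{tW}\},\qquad\Psi(x)=\frac{x^2}2-I(x),\\
\mathcal R(x)=\frac{P(W>x)}{(1-\Phi(x))e^{\Psi(x)}}.
\end{gather*}
Let $\sum_{k\ge3}\lambda_kx^k$ be the formal Taylor series of $\Psi$. Each $\lambda_k$ is a universal polynomial in the cumulants $\kappa_3,\dots,\kappa_k$ of $W$. For example, $\lambda_3=\kappa_3/6$ and $\lambda_4=(\kappa_4-3\kappa_3^2)/24$. Fix an integer $s\ge2$. The two estimates we seek are
\begin{gather}
|\mathcal R(x)-1|\le C\,\frac{1+x}{\sqrt n},\label{ratio}\\
\Big|\Psi(x)-\sum_{k=3}^s\lambda_kx^k\Big|\le C\Big(\frac{x^{s+1}}{n^{(s-1)/2}}+\frac1n\Big).\label{series}
\end{gather}
With $s=3$ they imply \eqref{skew}.

Throughout, $M\ge2$. The positive constants $c,C$ may change from line to line. They depend only on $d,M,s$ and, where these occur, $\varepsilon$ and $\beta$. All statements are for $n\ge C$.

\begin{theorem}\label{tA}
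Assume that for all $i\in\Lambda$ and $A\subset\Lambda$,
\begin{equation}\label{hypA}
E\exp(R_i^d/M)\le M,\qquad E\exp\Big(\frac1M\sum_{i\in A}|\xi_i|\Big)\le M^{|A|}.
\end{equation}
\begin{itemize}
\item[(i)] The $k$th cumulant of $T$ is at most $C^kk!\,n$ in modulus, for every $k$. If $\sigma^2\ge n/M$, then \eqref{ratio} and \eqref{series} hold for $0\le x\le c\sqrt n$.
\item[(ii)] Let $N_i$ be a function of $X_i$ having the Poisson law with mean $\mu_i$. Suppose that $m=\sum_i\mu_i$ is an integer, that $\mu=m/n$ lies in $[1/M,n^M]$, and that $\mu_i\le M\mu$ for all $i$. Then (i) holds for the conditional law of $T$ given $\sum_iN_i=m$, with the cumulants, $\sigma$, $W$ and $\Psi$ defined from that law.
\end{itemize}
\end{theorem}

The next theorem allows much heavier tails for the radii.

\begin{theorem}\label{tB}
Assume $\sigma^2\ge n/M$. For each $i$, let $Y_i\ge0$ be a function of $X_i$ with $Ee^{Y_i/M}\le M$.
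\begin{itemize}
\item[(i)] For $0<\varepsilon<1/2$ there is $p=p(d,s,\varepsilon)$ with the following property. If $\xi_i\le Y_i$ and $E(R_i^p+|\xi_i|^p)\le M$ for all $i$, then \eqref{ratio} and \eqref{series} hold for $0\le x\le n^{1/2-\varepsilon}$.
\item[(ii)] There is $p=p(d)$ such that, if $|\xi_i|\le Y_i$ and $ER_i^p\le M$ for all $i$, then
\[
\Big|\log\frac{P(W>x)}{1-\Phi(x)}\Big|\le C\,\frac{1+x^3}{\sqrt n}\quad\text{for }0\le x\le c\sqrt n.
\]
\item[(iii)] Let $0<\beta<d$ and
\[
\Delta=\sqrt n\,(\log n)^{-(d-\beta)/(2\beta)}.
\]
If $|\xi_i|\le Y_i$ and $E\exp(R_i^\beta/M)\le M$ for all $i$, then for $0\le x\le c\Delta$ we have \eqref{series} and
\[
|\mathcal R(x)-1|\le C(1+x)/\Delta .
\]
\end{itemize}
\end{theorem}

Lower tails are covered by passing to $-\xi_i$. In particular, taking $Y_i=0$ in (i) shows that the lower tail of a sum of non-negative scores needs no exponential moments at all.

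For i.i.d.\ summands we may take $R_i=1$, and Theorem \ref{tA}(i) is then \eqref{iid}. Binomial laws show that the order of the error in \eqref{ratio} cannot be improved. The zone $x=o(\Delta)$ in Theorem \ref{tB}(iii) cannot be improved either.

\begin{theorem}\label{tC}
Let $0<\beta<d$, $\Lambda=\{1,\dots,N\}^d$ and $N\to\infty$. There are scores with $|\xi_i|\le2$ that satisfy the assumptions of Theorem \ref{tB}(iii) with a fixed $M$, and numbers $x_n\sim\Delta$, such that
\[
\frac{P(W>x_n+1/4)}{P(W>x_n)}\to1\qquad\text{and}\qquad\sup_{0\le x\le2\Delta}|\log\mathcal R(x)|\to\infty .
\]
\end{theorem}

\begin{remark}
We have not optimized $p$. The theorems do not address upper tails of scores without exponential moments, for which \eqref{iid} can fail even under independence. The lattice geometry is used in the proofs, so the U-statistics and subgraph counts of Fang, Luo and Shao (2019) lie outside our setting.
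\end{remark}

\subsection{Applications}

In this subsection constants may also depend on the model.

\subsubsection{Stabilizing functionals of Poisson processes}

Let $\mathcal P$ be a Poisson process on $[0,N)^d$ with intensity at most $M$, possibly with independent marks. Let $n=N^d$ and $T=\sum_{y\in\mathcal P}\xi(y,\mathcal P)$. Suppose that $\xi(y,\mathcal P)$ is unaffected by any change of $\mathcal P$ at distance more than $R(y,\mathcal P)$ from $y$. Write $\xi(y)$ and $R(y)$ for the values at $\mathcal P\cup\{y\}$.

\begin{proposition}
Assume that $\sigma^2\ge n/M$ and that every moment of $\xi(y)$ and $R(y)$ is bounded uniformly in $y$ and $N$. If $\xi\ge0$, then the conclusion of Theorem \ref{tB}(i) holds for $-W$. If $|\xi|\le M$, then the conclusions of (i) and (ii) hold for $\pm W$. So does that of (iii), if also $E\exp(R(y)^\beta/M)\le M$ for all $y$.
\end{proposition}

\begin{proof}
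Let $X_i$ be the restriction of $\mathcal P$ to $i+[0,1)^d$, let $N_i$ be its number of points, and let $\xi_i$ be the sum of their scores. The least radius of $\xi_i$ is at most $2+\max_{y\in X_i}R(y,\mathcal P)$, and $|\xi_i|\le N_i\max_{y\in X_i}|\xi(y,\mathcal P)|$. Bounding maxima by sums and using Mecke's formula gives the required moments. Take $Y_i=0$ in the first case and $Y_i=MN_i$ in the second.
\end{proof}

\subsubsection{Random sequential packing}

Balls of a fixed radius arrive one by one with independent uniform centres in $[0,N)^d$, $d\ge2$. A ball is kept if it overlaps no ball kept earlier. Let $T$ be the number kept at saturation, and let $n=N^d$.

\begin{proposition}
All three conclusions of Theorem \ref{tB} hold for $\pm W$, with $\Delta=\sqrt n(\log n)^{-(d-1)/2}$.
\end{proposition}

\begin{proof}
Generate the arrivals by a space-time Poisson process. Let $X_i$ be the arrivals in $i+[0,1)^d$, and let $\xi_i\le C$ be the number of these that are kept. Schreiber, Penrose and Yukich (2007) proved that $\xi_i$ has a radius of stabilization with an exponential tail, uniformly in $i$ and $N$, and that $\sigma^2/n$ has a positive limit. Apply Theorem \ref{tB} with $\beta=1$.
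\end{proof}

\subsubsection{Nearest neighbour graphs}

Take either $m$ independent uniform points, or a Poisson process of unit intensity, in a cube of volume $m$ in $\mathbb R^d$, $d\ge2$. Fix $k$, and join two points if one is among the $k$ nearest neighbours of the other. Let $T$ be the total edge length, with $T=0$ if there are at most $k$ points.

\begin{proposition}
In both models, \eqref{ratio} and \eqref{series} hold for $\pm W$ and $0\le x\le c\sqrt m$, with $m$ in place of $n$.
\end{proposition}

\begin{proof}
In both models $\sigma^2/m$ has a positive limit (Penrose and Yukich (2001)). By Theorem \ref{tA}, it suffices to check \eqref{hypA} for the Poisson process.

Cut the cube into $n=\lceil m^{1/d}\rceil^d$ congruent cells. Charge each point $y$ with the lengths of the edges to its $k$ nearest neighbours, halving the mutual ones. Let $\xi_i$ be the total charge in cell $i$. Let $r_i$ be the least $r\ge1$ such that the cells of $B(i,r)$ contain $k+1$ points or exhaust the cube.

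For $y$ in cell $i$, the distance $D_y$ to its $k$th neighbour is at most $2\sqrt d\,r_i$. The charge of $y$ is determined by the sample within distance $2D_y$. Hence $R_i=9dr_i$ is a radius, and $P(r_i>r)\le Ce^{-cr^d}$.

The open balls with centres $y$ and radii $D_y/2$ cover no location more than $k$ times. Indeed, among the balls containing a given location, all centres lie within distance less than $D_y$ of the centre $y$ of the largest. Summing over the points in the cells of $A$, we obtain
\[
\sum_{i\in A}\xi_i\le k\sum_y(1+D_y^d)\le k\sum_{i\in A}N_i+C\Big|\bigcup_{i\in A}B(i,R_i)\Big|,
\]
where $N_i$ counts the points in cell $i$. Now \eqref{hypA} follows from \eqref{union} below and the Cauchy--Schwarz inequality.
\end{proof}

\subsubsection{Random polytopes}

Let $\mathcal K\subset\mathbb R^d$, $d\ge2$, be a convex body of volume one with $C^2$ boundary and positive Gauss curvature. Let $\Pi$ be the convex hull either of $m$ independent uniform points in $\mathcal K$, or of a Poisson process of intensity $m$ in $\mathcal K$. Let $f_k(\Pi)$ be its number of $k$-dimensional faces.

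\begin{proposition}\label{poly}
Put $n=m^{(d-1)/(d+1)}$, and let $T=\vol(\Pi)$ or $T=f_0(\Pi)$. In both models, \eqref{ratio} and \eqref{series} hold for $\pm W$ and $0\le x\le c\sqrt n$. For $T=f_k(\Pi)$, $1\le k<d$, in the Poisson model, they hold for $-W$ and $0\le x\le n^{1/2-\varepsilon}$.
\end{proposition}

\begin{proof}
Reitzner (2005) proved that in both models the variances of $m\vol(\Pi)$ and $f_k(\Pi)$ are at least $cn$. It remains to represent $m\vol(\mathcal K\setminus\Pi)$ and $f_k(\Pi)$ as sums of scores, and to check the moment conditions in the Poisson model.

\emph{Caps and cones.} Place the origin in the interior of $\mathcal K$. For $y\in\partial\mathcal K$ let $u_y$ be the outer unit normal, and put
\[
\capp(y,t)=\{v\in\mathcal K:\langle y-v,u_y\rangle\le t^2\}.
\]
Let $t_0^2$ be the Euclidean diameter of $\mathcal K$. At each boundary point, $\mathcal K$ lies between two tangent balls of fixed radii. Hence
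\begin{equation}\label{cap1}
\begin{gathered}
|v-y|\le Ct\quad\text{for }v\in\capp(y,t),\\
c(t\wedge t_0)^{d+1}\le\vol\capp(y,t)\le Ct^{d+1}.
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{cap2}
\capp(y',t)\subset\capp(y,Ct)\quad\text{if }|y-y'|\le t.
\end{equation}
Indeed, $\langle y-v,u_y\rangle\le\langle y'-v,u_{y'}\rangle+\langle y-v,u_y-u_{y'}\rangle$, and $y\mapsto u_y$ is Lipschitz.

Let $H=\lceil m^{1/(d+1)}\rceil$, $h=1/H$ and $\Lambda=\{i\in\Z^d:|i|=H\}$, so that $|\Lambda|\asymp n$. Let
\[
\mathcal C_i=\{v\ne0:Hv/|v|\in i+[-\tfrac12,\tfrac12)^d\},\qquad S_i=\mathcal C_i\cap\partial\mathcal K .
\]
Let $X_i$ be the sample in $\mathcal C_i$, and let $y_i\in S_i$ lie on the ray through $i$. Then $\vol(\mathcal K\cap\mathcal C_i)\le C/n$, as Theorem \ref{tA}(ii) requires. Also $|y-y_i|\le Ch(1+|j-i|)$ for $y\in S_j$, and $|j-i|\le C(1+|v-y_i|/h)$ for $v\in\mathcal C_j$.

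\emph{Scores.} Let $F_y$ be the face of $\Pi$ on which $\langle\cdot,u_y\rangle$ is maximal. By nearest point projection, the sets $F_y+(0,\infty)u_y$, $y\in\partial\mathcal K$, partition $\mathbb R^d\setminus\Pi$. For the volume we take
\[
\xi_i=m\vol\Big(\mathcal K\cap\bigcup_{y\in S_i}\big(F_y+(0,\infty)u_y\big)\Big),
\]
and $\xi_i=m\vol(\mathcal K\cap\mathcal C_i)$ if $\Pi$ is empty. For a face $F$ put $\mathcal N(F)=\{y:F\subset F_y\}$. To represent $f_k$, we divide a unit mass for each $k$-face $F$ equally among the $i$ for which $S_i$ meets $\mathcal N(F)$.

\emph{Radii.} Let $A_1$ be a large constant. Let $r_i$ be the least $r\ge1$ such that either $rh\ge t_0$, or $\capp(y_j,rh)$ contains a sample point for every $j\in\Lambda$ with $|j-i|\le A_1r$. By \eqref{cap1}, $P(r_i>r)\le Cr^de^{-cr^{d+1}}$.

Suppose that the second alternative holds at $r=r_i$. By \eqref{cap2},
\begin{equation}\label{inside}
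\mathcal K\cap\big(F_y+[0,\infty)u_y\big)\subset\capp(y,Crh)\quad\text{for }y\in S_j,\ |j-i|\le A_1r,
\end{equation}
with $C$ independent of $A_1$. Let $v$ be a vertex such that $\mathcal N(v)$ meets $S_i$. If $\mathcal N(v)$ also meets an $S_j$ with $|j-i|\le A_1r$, then \eqref{cap1} and \eqref{inside} give $|j-i|\le C_1r$, with $C_1$ independent of $A_1$. Choose $A_1=C_1+2$.

The set $\mathcal N(v)$ is connected, since the Gauss map identifies it with the unit vectors of a full-dimensional convex cone. The closures of $S_j$ and $S_{j'}$ are disjoint when $|j-j'|\ge2$. Therefore $\mathcal N(v)$ meets only sets $S_j$ with $|j-i|\le C_1r$. The same holds for every $\mathcal N(F)$ that meets $S_i$, because $\mathcal N(F)\subset\mathcal N(v)$ for each vertex $v$ of $F$.

Thus each score at $i$ is determined by the faces $F_y$ in \eqref{inside}. By \eqref{cap2}, these faces and the event $\{r_i=r\}$ are determined by the sample in $\capp(y_i,A_2rh)$, for a constant $A_2\ge1$. Under the first alternative this cap is all of $\mathcal K$. The cap meets only cones $\mathcal C_j$ with $|j-i|\le A_3r$, for an integer $A_3\ge A_2$. Hence $R_i=A_3r_i$ is a radius, and $E\exp(cR_i^{d+1})\le C$. Everything counted by $\xi_i$ lies in $\capp(y_i,R_ih)$.

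\emph{Moments.} Given $A$, take $A'$ from Lemma \ref{cover} below, with $\beta=d+1$. By \eqref{cap2}, the caps $\capp(y_i,R_ih)$, $i\in A$, are covered by
\[
\bigcup_{j\in A'}\capp(y_j,CR_jh),
\]
which has volume at most $Cm^{-1}\sum_{j\in A'}R_j^{d+1}$. For the volume scores this gives $\sum_{i\in A}\xi_i\le C\sum_{j\in A'}R_j^{d+1}$, and the lemma yields \eqref{hypA}.

For $f_0$, the sum $\sum_{i\in A}\xi_i$ is at most the number of sample points in this union. Summing over the possible values of $A'$ and its radii, and using \eqref{family} and the Cauchy--Schwarz inequality, we get for small $t>0$
\[
Ee^{t\sum_{i\in A}\xi_i}\le\Big(1+C\sum_{r\ge1}\exp\big\{-cr^{d+1}+C(e^{2t}-1)r^{d+1}\big\}\Big)^{|A|}\le C^{|A|}.
\]
So Theorem \ref{tA} applies to both functionals.

For $f_k$, the score $\xi_i$ is non-negative and at most the $(k+1)$th power of the number of sample points in $\capp(y_i,R_ih)$. All its moments are therefore bounded, and Theorem \ref{tB}(i) applies to $-\xi_i$ with $Y_i=0$.
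\end{proof}

\begin{remark}
For $d\le3$, every $f_k(\Pi)$ is an affine function of $f_0(\Pi)$ when $\Pi$ is simplicial and full-dimensional. So for fixed sample size the first assertion covers all face numbers in these dimensions. In every dimension, the cumulant bound gives
\[
P(|W|>x)\le2\exp\{-c\min(x^2,x\sqrt n)\},\qquad x\ge0,
\]
for the volume and the vertex number. To our knowledge, even the normal approximation throughout $x=o(n^{1/6})$ was not known for these functionals.
\end{remark}

\section{Zeros of the moment generating function}

\subsection{Preliminaries}

\begin{lemma}\label{cover}
Let $\beta>0$, and assume $E\exp(R_i^\beta/M)\le M$ for all $i$. Every $A\subset\Lambda$ has a random subset $A'$ with the following properties. For each $i\in A$ there is $j\in A'$ with $R_i\le R_j$ and $|i-j|\le2R_j$. For all $D\subset A$ and all $(r_j)_{j\in D}$,
\begin{equation}\label{family}
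P(A'=D,\ R_j=r_j\text{ for }j\in D)\le\prod_{j\in D}Me^{-r_j^\beta/M}.
\end{equation}
Consequently, $E\exp\big(\sum_{j\in A'}R_j^\beta/(2M)\big)\le C^{|A|}$.
\end{lemma}

\begin{proof}
Go through $A$ in order of decreasing radius, and keep $i$ if $B(i,R_i)$ is disjoint from the balls already kept. This gives the first property. The event in \eqref{family} is empty unless the balls $B(j,r_j)$ are disjoint. In that case the events $\{R_j=r_j\}$ are independent, by \eqref{score}. Summing \eqref{family} bounds the last expectation by $(1+M\sum_re^{-r^\beta/(2M)})^{|A|}$.
\end{proof}

Write $U_A=\bigcup_{i\in A}B(i,R_i)$. Then $|U_A|\le7^d\sum_{j\in A'}R_j^d$. Under the first condition in \eqref{hypA}, there is therefore $a=a(d,M)>0$ such that
\begin{equation}\label{union}
Ee^{8a|U_A|}\le C^{|A|}\quad\text{for all }A\subset\Lambda.
\end{equation}

\subsection{A zero-free disc}

\begin{proposition}\label{polymer}
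Assume the first condition in \eqref{hypA}. There is $\eta=\eta(d,M)\in(0,1)$ with the following property. If $g_i$ are complex scores with radii $R_i$, and $\|\prod_{i\in A}g_i\|_2\le\eta^{|A|}$ for all $A\subset\Lambda$, then $E\prod_{i\in\Lambda}(1+g_i)\ne0$.
\end{proposition}

\begin{proof}
A \emph{marked set} $\Gamma$ consists of a set $A\subset\Lambda$ and positive integers $(r_i)_{i\in A}$. Its weight and support are
\[
w(\Gamma)=E\prod_{i\in A}g_i\one(R_i=r_i),\qquad\bar\Gamma=\bigcup_{i\in A}B(i,r_i).
\]
The empty marked set has weight one. Call a non-empty $\Gamma$ a \emph{cluster} if the intersection graph of its balls is connected. Every marked set splits uniquely into clusters with disjoint supports, and by \eqref{score} its weight is the product of their weights.

For finite $D\subset\Z^d$ put $\Xi(D)=\sum_{\bar\Gamma\subset D}w(\Gamma)$, where the sum runs over all marked sets. Then $\Xi(\emptyset)=1$, and $\Xi(D)=E\prod_i(1+g_i)$ for large $D$. For $j\in D$, separating the cluster that covers $j$ gives
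\begin{equation}\label{rec}
\Xi(D)=\Xi(D\setminus\{j\})+\sum_{\text{clusters }\Gamma:\ j\in\bar\Gamma\subset D}w(\Gamma)\,\Xi(D\setminus\bar\Gamma).
\end{equation}

We claim that, for small $\eta$ and every $j\in\Z^d$,
\begin{equation}\label{KP}
\sum_{\text{clusters }\Gamma:\ j\in\bar\Gamma}|w(\Gamma)|e^{a|\bar\Gamma|}\le1-e^{-a}.
\end{equation}
Consider the clusters in this sum with $|A|=k$ and $|\bar\Gamma|=v$. The support of such a cluster is connected, so some lattice walk from $j$ of length at most $2v$ visits all of $A$. Listing $A$ in the order of first visits encodes it by $k$ increments $b_1,\dots,b_k\in\Z^d$ with $\sum_l|b_l|\le2v$. The number of possible sets $A$ is therefore at most
\[
e^{2av}\Big(\sum_{b\in\Z^d}e^{-a|b|}\Big)^k=C^ke^{2av}.
\]
For fixed $A$, different choices of $(r_i)$ correspond to disjoint events. By \eqref{union}, the sum of $|w(\Gamma)|$ over these choices is at most
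\[
E\Big[\prod_{i\in A}|g_i|\,\one(|U_A|=v)\Big]\le\eta^kP(|U_A|=v)^{1/2}\le(C\eta)^ke^{-4av}.
\]
The left side of \eqref{KP} is thus at most $\sum_{k\ge1}(C\eta)^k\sum_{v\ge1}e^{-av}$, which proves the claim.

We now show by induction on $|D|$ that $|\Xi(D)|\ge e^{-a}|\Xi(D\setminus\{j\})|>0$ for $j\in D$. For each cluster in \eqref{rec}, the induction hypothesis gives $|\Xi(D\setminus\bar\Gamma)|\le e^{a|\bar\Gamma|}|\Xi(D\setminus\{j\})|$. Inserting this and \eqref{KP} into \eqref{rec} completes the step.
\end{proof}

\begin{proposition}\label{disc}
Assume \eqref{hypA}. There is $\rho_0=\rho_0(d,M)>0$ with the following property. Let $f_i$ be complex scores with radii $R_i$ and $|f_i|\le\rho_0|\xi_i|$, and put $f=\sum_if_i$. Then $Ee^f\ne0$. Moreover, for every $j\in\Lambda$ and every score $F$ at $j$ with radius $R_j$,
\begin{equation}\label{tilt}
|EFe^f|\le C\|F\|_4\,|Ee^f|.
\end{equation}
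\end{proposition}

\begin{proof}
Let $\rho_0=\eta/(16M^2)$, $g_i=e^{f_i}-1$ and $Q_i=e^{|\xi_i|/(4M)}$. Then
\begin{equation}\label{gbound}
|g_i|\le8M\rho_0Q_i,\qquad|1+g_i|\le Q_i,\qquad\Big\|\prod_{i\in A}Q_i\Big\|_4\le M^{|A|}.
\end{equation}
Take $u\in\mathbb C$ with $|u|\,\|F\|_4\le8M\rho_0$, and replace $g_j$ by $g_j+uF(1+g_j)$. By H\"older's inequality, the new family satisfies the assumption of Proposition \ref{polymer}. Hence $Ee^f+uEFe^f\ne0$ for all such $u$, which gives both assertions.
\end{proof}

\subsection{Conditioning on the sample size}

\begin{proposition}\label{cond}
Under the assumptions of Theorem \ref{tA}(ii), we have
\[
E\Big[e^{zT}\one\Big(\sum_iN_i=m\Big)\Big]\ne0\quad\text{for }|z|\le c.
\]
\end{proposition}

\begin{proof}
Put $\nu_i=(N_i-\mu_i)/\sqrt\mu$, $V=\sum_i\nu_i$ and $G(z,w)=Ee^{zT+wV}$. Since $\sqrt\mu\,V$ is an integer, for every $w\in\mathbb C$ we have
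\begin{equation}\label{inv}
E\big[e^{zT}\one(V=0)\big]=\frac1{2\pi\sqrt\mu}\int_{|t|\le\pi\sqrt\mu}G(z,w+\ii t)\,dt.
\end{equation}

The $\nu_i$ are independent with $Ee^{|\nu_i|}\le C$. So the scores $|\xi_i|+|\nu_i|$ satisfy \eqref{hypA} with a larger $M$. By Proposition \ref{disc}, $G=e^{n\phi}$ on a bidisc of constant radius, where $\phi$ is analytic and $\phi(0,0)=0$. By \eqref{tilt}, the first derivatives of $\phi$ are bounded by $C$. Also $\phi(0,w)=\mu(e^{w/\sqrt\mu}-1-w/\sqrt\mu)$. Cauchy's estimates therefore give
\[
\partial_w\phi(z,w)=w+O(|w|^2+|z|).
\]
By Rouch\'e's theorem, for $|z|\le c$ this derivative has a zero $w_z=O(|z|)$. We use \eqref{inv} with $w=w_z$.

Fix a small constant $\delta\le M^{-1/2}$. For $|t|\le\delta$,
\[
\phi(z,w_z+\ii t)=\phi(z,w_z)-t^2/2+O(|z|t^2+|t|^3),
\]
and the error term is at most $t^2/4$ in modulus. Hence
\begin{equation}\label{centre}
\begin{split}
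\Big|\int_{|t|\le\delta}G(z,w_z+\ii t)\,dt\Big|
&=\big|e^{n\phi(z,w_z)}\big|\sqrt{2\pi/n}\,\big(1+O(|z|+n^{-1/2})\big)\\
&\ge n^{-1/2}e^{-C|z|n}.
\end{split}
\end{equation}

Now let $\delta\le|t|\le\pi\sqrt\mu$, and write $w=w_z+\ii t=u+\ii v$. For small $|z|$ we have $\delta/2\le|v|\le(\pi+\frac12)\sqrt\mu$. Therefore
\[
\frac{|Ee^{w\nu_i}|}{Ee^{u\nu_i}}=\exp\big\{-\mu_ie^{u/\sqrt\mu}\big(1-\cos(v/\sqrt\mu)\big)\big\}\le e^{-\delta'\mu_i/\mu}
\]
for a constant $\delta'>0$, which we may take to be at most $a/M$.

Expand $e^{zT}=\sum_A\prod_{i\in A}g_i$, where $g_i=e^{z\xi_i}-1$. The variable $\one(U_A=U)\prod_{i\in A}g_i$ depends only on the coordinates in $U$, and $\sum_{i\notin U}\mu_i/\mu\ge n-M|U|$. Integrating out the other coordinates and summing over $U$ gives
\[
|G(z,w)|\le e^{-\delta'n}\sum_{A\subset\Lambda}E\Big[e^{uV}e^{a|U_A|}\prod_{i\in A}|g_i|\Big].
\]
We have $\|e^{uV}\|_2\le e^{Cu^2n}$, and $\|e^{a|U_A|}\|_4\le C^{|A|}$ by \eqref{union}. As in \eqref{gbound}, $\|\prod_{i\in A}g_i\|_4\le(C|z|)^{|A|}$. Hence $|G(z,w)|\le e^{-\delta'n+C|z|n}$.

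Since $\mu\le n^M$, this part of the integral in \eqref{inv} is smaller in modulus than \eqref{centre} when $|z|\le c$ and $n\ge C$.
\end{proof}

\section{Proofs of the main results}

The lemmas stated along the way are proved in Section 4.4. We often use that, with $y=ET+x\sigma$ and $\omega(x)=e^{x^2/2}(1-\Phi(x))$,
\begin{equation}\label{forms}
I(x)=\sup_{\theta\ge0}\{\theta y-\log Ee^{\theta T}\},\qquad\mathcal R(x)=\frac{e^{I(x)}P(T>y)}{\omega(x)}.
\end{equation}
On $[0,\infty)$ the function $\omega$ is decreasing, $\omega(x)\asymp(1+x)^{-1}$, and $|\omega'(x)|\le C(1+x)^{-2}$.

\subsection{Proof of Theorem \ref{tA}}

The following form of Cram\'er's tilting argument applies to any real random variable $T$.

\begin{lemma}\label{cramer}
Let $b\ge1$, $n^{-1/3}\le\rho\le1/(4b^2)$ and $\sigma^2\ge n/b$. Suppose that $K(z)=\log Ee^{zT}$ is analytic on $|z|\le2\rho$, with $|K^{(k)}|\le bn$ there for $2\le k\le s+1$. Let $0\le x\le\rho\sigma/2$ and $\rho\le\tau\le1$, and suppose that
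\begin{equation}\label{hf}
|Ee^{(\theta+\ii t)T}|\le n^{-1}Ee^{\theta T}\quad\text{for }0\le\theta\le2x/\sigma,\ \rho<|t|\le\tau .
\end{equation}
Then \eqref{series} holds, and
\[
|\mathcal R(x)-1|\le\frac{C(1+x)}{\tau\sqrt n},\qquad\sup_u|P(W\le u)-\Phi(u)|\le\frac C{\tau\sqrt n}.
\]
The constants depend only on $b$ and $s$.
\end{lemma}

Note that \eqref{hf} is vacuous when $\tau=\rho$.

By Proposition \ref{disc}, $Ee^{zT}\ne0$ for $|z|\le c$. By Proposition \ref{cond}, the same holds under the conditional law in (ii). In both cases the moment generating function is at most $e^{Cn}$ in modulus on this disc, by \eqref{hypA} and the bound $P(\sum_iN_i=m)\ge c/\sqrt m$. The Borel--Carath\'eodory inequality gives $|K|\le Cn$ on a disc of half the radius. Cauchy's estimates now give the cumulant bound. They also verify the assumptions of Lemma \ref{cramer}, with $\tau=\rho$ a small constant. \qed

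\subsection{Proof of Theorem \ref{tB}}

\emph{Truncation.} For $\ell=1,2,4,\dots$ define
\[
G_i^\ell=\{R_i\le\ell,\ \xi_i\ge-Y_i-\ell\},\qquad
\xi_i^\ell=\begin{cases}\xi_i&\text{on }G_i^\ell,\\Y_i&\text{otherwise,}\end{cases}\qquad T_\ell=\sum_i\xi_i^\ell .
\]
Then $T_\ell\ge T$. By \eqref{score}, both $\xi_i^\ell$ and $\one(G_i^\ell)$ are scores with radius $R_i\wedge\ell$.

Let $\pi_\ell=\max_i(1-P(G_i^\ell))$. In cases (i) and (ii) we have $\pi_\ell\le C\ell^{-p}$, and we put $\rho_\ell=\ell^{-d-1}$. In case (iii) we have $\pi_\ell\le Me^{-\ell^\beta/M}$, and we put $\rho_\ell=\ell^{-(d-\beta)/2}$. Write $K_\ell(z)=\log Ee^{zT_\ell}$. By convention, for $\ell=1/2$ the truncated scores and $K_\ell$ are zero, and $\pi_\ell=1$.

\begin{lemma}\label{trunc}
There is a constant $c_0>0$ such that, for every $\ell=1,2,4,\dots$, the function $K_\ell$ is analytic on $|z|\le2c_0\rho_\ell$. For complex $z$ and real $\theta$ in this disc,
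\begin{gather*}
|K_\ell(z)-K_{\ell/2}(z)|\le Cn\pi_{\ell/2}^{1/8},\\
E\big[e^{\theta T_\ell}\one(T_\ell\ne T)\big]\le Cn\pi_\ell^{1/4}Ee^{\theta T_\ell}.
\end{gather*}
\end{lemma}

By Cauchy's estimates, for $1\le k\le s+1$ and $|z|\le c_0\rho_\ell$,
\begin{equation}\label{tele}
|K_\ell^{(k)}(z)-K_{\ell/2}^{(k)}(z)|\le Cn\pi_{\ell/2}^{1/8}\rho_\ell^{-k}\le Cn\ell^{-4d-4},
\end{equation}
provided $p$ is large. Since $\rho_\ell$ is decreasing, we may sum over the scales up to $\ell$. This gives
\begin{equation}\label{deriv}
|K_\ell^{(k)}(z)|\le Cn\quad\text{for }1\le k\le s+1,\ |z|\le c_0\rho_\ell,
\end{equation}
with $C$ independent of $\ell$. Put $\rho=c\rho_\ell$ with $c$ small. Then $T_\ell$ satisfies the assumptions on $K$ in Lemma \ref{cramer} whenever $\Var T_\ell\ge n/(2M)$ and $\rho\ge n^{-1/3}$.

\medskip
\emph{Parts (i) and (iii).} In case (i), let $\ell$ be the largest power of two not exceeding $n^{\varepsilon/(2d+2)}$. In case (iii), let it be the least power of two exceeding $(C_2\log n)^{1/\beta}$. By taking $p$ or $C_2$ large, we can make $\pi_\ell$ smaller than any prescribed negative power of $n$.

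In case (i), $\rho\asymp n^{-\varepsilon/2}$. In case (iii), $\rho\sqrt n\asymp\Delta$. In both cases the values of $x$ in the theorem satisfy $x\le\rho\sigma/8$.

Mark quantities belonging to $T_\ell$ with a plus sign, and write
\[
y=ET+x\sigma=ET_\ell+x_+\sigma_+.
\]
We have $\|T\|_s\le Cn$ and $\|T-T_\ell\|_s\le Cn\pi_\ell^{1/(2s)}$. Cumulants are polynomials in moments, so we may arrange that
\begin{equation}\label{close}
|\sigma_+-\sigma|+|x_+-x|+\sum_{k=3}^s|\lambda_k^+-\lambda_k|\le n^{-s}.
\end{equation}
By Lemma \ref{trunc}, we may also arrange that
\begin{equation}\label{bad}
E\big[e^{\theta T_\ell}\one(T_\ell\ne T)\big]\le n^{-2}Ee^{\theta T_\ell}\quad\text{for }0\le\theta\le\rho.
\end{equation}

In case (iii) we shall apply Lemma \ref{cramer} to $T_\ell$ with $\tau=\rho$. In case (i) the next lemma permits a constant $\tau$.

\begin{lemma}\label{high}
In case (i), suppose that $\Var T_\ell\ge n/(2M)$. There is a constant $c_1\in(0,1)$ such that, for $0\le\theta\le c\rho_\ell$ and $|t|\le c_1$,
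\[
|Ee^{(\theta+\ii t)T_\ell}|\le\exp(Cn\theta^2-cnt^2\ell^{-d})\,Ee^{\theta T_\ell}.
\]
\end{lemma}

In the range of \eqref{hf} we have $\theta\le Cn^{-\varepsilon}$ and $t^2\ell^{-d}\ge c\ell^{-3d-2}\ge cn^{-3\varepsilon/2}$. So in case (i), condition \eqref{hf} holds for $T_\ell$ with $\tau=c_1$.

It remains to pass from $T_\ell$ to $T$. Since $T\le T_\ell$, \eqref{bad} shows that the concave functions
\[
\theta y-\log Ee^{\theta T}\qquad\text{and}\qquad\theta y-K_\ell(\theta)
\]
differ by at most $2n^{-2}$ on $[0,\rho]$. Both vanish at $0$. Both are negative at $\rho$, because $K_\ell''\ge\sigma_+^2/2$ on $[0,\rho]$ and hence
\[
\rho y-K_\ell(\rho)\le\rho x_+\sigma_+-\rho^2\sigma_+^2/4\le-c\rho^2n.
\]
Their suprema over $\theta\ge0$ are therefore attained in $[0,\rho]$, and
\begin{equation}\label{Iclose}
|I(x)-I_+(x_+)|\le2n^{-2}.
\end{equation}
Using \eqref{bad} at the maximizer of the second function, we also get
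\begin{equation}\label{Pclose}
0\le P(T_\ell>y)-P(T>y)\le P(T_\ell>y,\ T_\ell\ne T)\le n^{-2}e^{-I_+(x_+)}.
\end{equation}

If $x_+\ge0$, apply Lemma \ref{cramer} to $T_\ell$ at $x_+$. By \eqref{forms}, \eqref{close}, \eqref{Iclose} and \eqref{Pclose}, we obtain \eqref{series} and $|\mathcal R(x)-1|\le C(1+x)/(\tau\sqrt n)$ for $T$.

If $x_+<0$, then $x+|x_+|\le n^{-2}$ and $I_+(x_+)=0$. The same conclusions then follow from \eqref{Iclose}, \eqref{Pclose} and the last bound of Lemma \ref{cramer}. This proves (i) and (iii).

\medskip
\emph{Part (ii).} Take $s=2$. For $x\le n^{1/3}$ the assertion follows from (i) with $\varepsilon=1/6$. For $n^{1/3}\le x\le c\sqrt n$, put $\delta=x/\sqrt n$ and choose $\ell\asymp\delta^{-1/(2d+2)}$. Then $\rho\asymp\sqrt\delta$.

We have $T_{\ell'}=T$ for all large $\ell'$. Summing \eqref{tele} at $z=0$ over the scales above $\ell$ gives
\[
|ET_\ell-ET|+|\Var T_\ell-\sigma^2|\le Cn\delta^2.
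\]
Hence $x_+=x+O(x\delta)$. Lemma \ref{cramer} with $\tau=\rho$ applies to $T_\ell$, with relative error $O(\sqrt\delta)\le1/2$. Since $x^3/\sqrt n\ge1$, it gives
\begin{align*}
\log P(T_\ell>y)&=\log(1-\Phi(x_+))+O(x^3/\sqrt n)\\
&=\log(1-\Phi(x))+O(x^3/\sqrt n).
\end{align*}
Truncating the scores $-\xi_i$ and changing the sign back produces a variable $\tilde T_\ell\le T$. It satisfies \eqref{tele} and \eqref{deriv} as well, so the same estimate holds for $P(\tilde T_\ell>y)$. The probability $P(T>y)$ lies between the two. \qed

\subsection{Proof of Theorem \ref{tC}}

We use the following bound, which also enters the proof of Lemma \ref{trunc}.

\begin{lemma}\label{bern}
Let $R_i$ and $Y_i$ be as in Theorem \ref{tB}(iii), and let $\zeta_i$ be real scores with radii $R_i$ and $|\zeta_i|\le Y_i$. For real $a_i$ with $|a_i|\le1/(4M)$,
\[
E\exp\Big(\sum_ia_i(\zeta_i-E\zeta_i)\Big)\le\exp\Big(C\sum_ia_i^2\Big).
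\]
\end{lemma}

Let $X_i=(Z_i,J_i)$, where $Z_i$ is a fair sign and $J_i$ is an independent Bernoulli variable with mean $n^{-1/2}$. Put
\[
S=\sum_iZ_i,\qquad r_0=\lceil(\log n)^{1/\beta}\rceil,\qquad\vartheta=r_0^{-(d-\beta)/2}.
\]
Say that $i$ \emph{passes at $r$} if the average of the signs in $B(i,r)\cap\Lambda$ is at least $\vartheta/2$. Define
\[
\xi_i=Z_i+J_i\,\one(i\text{ passes at }r_0,r_0+1,\dots,N)\,\one(S>\vartheta n).
\]
If $J_i=0$, let $R_i=1$. Otherwise let $R_i$ be the first $r\in[r_0,N]$ at which $i$ does not pass, or $N$ if there is none. Then $\xi_i$ is a score with radius $R_i$.

For $1\le r<r_0$ we have $P(R_i>r)\le n^{-1/2}\le e^{-r^\beta/2}$. For $r_0\le r\le N$ we have $|B(i,r)\cap\Lambda|\ge r^d$, so Hoeffding's inequality gives
\[
P(R_i>r)\le e^{-\vartheta^2r^d/8}\le e^{-r^\beta/8}.
\]
Moreover, $T=S$ outside an event of probability at most $e^{-\vartheta^2n/2}$. Thus $ET=o(1)$ and $\sigma\sim\sqrt n$, and the assumptions of Theorem \ref{tB}(iii) hold.

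The events $\{T>\vartheta n\}$ and $\{S>\vartheta n\}$ coincide. Condition on any value of $S$ above $\vartheta n$. By Hoeffding's (1963) inequality for sampling without replacement, a given site fails to pass at some $r\in[r_0,N]$ with probability at most $\sum_{r\ge r_0}e^{-r^\beta/8}=o(1)$. So with conditional probability $1-o(1)$, at least half of the sites pass at every such $r$, and at least $\sqrt n/3$ of these have $J_i=1$. Therefore
\[
P(T>\vartheta n+\sqrt n/3)=(1-o(1))P(T>\vartheta n).
\]
This gives the first assertion, with $x_n=(\vartheta n-ET)/\sigma\sim\Delta$.

By Lemma \ref{bern}, $I(x_n)\ge cx_n^2$. Since $I$ is convex and $I(0)=0$,
\[
I(x_n+1/4)-I(x_n)\ge I(x_n)/(4x_n)\to\infty.
\]
By \eqref{forms}, $\mathcal R(x_n+1/4)/\mathcal R(x_n)\to\infty$, which gives the second assertion. \qed

\subsection{Proofs of lemmas}

\begin{proof}[Proof of Lemma \ref{cramer}]
On $|z|\le2\rho$ we have $|K''(z)-\sigma^2|\le2\rho bn\le\sigma^2/2$. So the equation $K'(\theta)=y$ has a solution with $0\le\theta\le2x/\sigma\le\rho$, and $I(x)=\theta y-K(\theta)$. With $\sigma_\theta^2=K''(\theta)$, we have $\theta\sigma_\theta\asymp x$ and $\theta\sigma_\theta=x+O(x^2/\sqrt n)$. Hence $\omega(\theta\sigma_\theta)=\omega(x)+O(n^{-1/2})$.

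Let $dP_\theta=e^{\theta T-K(\theta)}dP$. Under $P_\theta$, the characteristic function of $T-y$ is
\[
\varphi(t)=\exp\{K(\theta+\ii t)-K(\theta)-\ii ty\}.
\]
For $|t|\le\rho$, the exponent equals $-\sigma_\theta^2t^2/2+O(n|t|^3)$ and has real part at most $-\sigma^2t^2/4$. Thus
\[
|\varphi(t)-e^{-\sigma_\theta^2t^2/2}|\le Cn|t|^3e^{-\sigma^2t^2/4}\quad\text{for }|t|\le\rho.
\]
For $\rho<|t|\le\tau$, the two characteristic functions differ by at most $C/n$, by \eqref{hf} and $\rho\ge n^{-1/3}$. Esseen's smoothing inequality now bounds the Kolmogorov distance between the $P_\theta$-law of $T-y$ and $N(0,\sigma_\theta^2)$ by $C/(\tau\sqrt n)$. The same argument with $x=\theta=0$ gives the last assertion of the lemma.

The function $u\mapsto e^{-\theta u}\one(u>0)$ has total variation at most two. Hence
\[
e^{I(x)}P(T>y)=E_\theta\big[e^{-\theta(T-y)}\one(T>y)\big]=\omega(\theta\sigma_\theta)+O\Big(\frac1{\tau\sqrt n}\Big).
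\]
Dividing by $\omega(x)$ gives the bound on $\mathcal R$.

Finally, regard $I/n$ as a function of $v=x\sigma/n$. Its derivative is the inverse function of $(K'-ET)/n$. The latter has slope at least $1/(2b)$ and bounded derivatives up to order $s$. So $I/n$ has bounded derivatives in $v$ up to order $s+1$, and Taylor's formula gives \eqref{series}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bern}]
We use Marton's inequality in the form of Boucheron, Lugosi and Massart (2013), Theorem 8.6. Suppose that
\[
f(\mathbf x')-f(\mathbf x)\le\sum_jc_j(\mathbf x)\one(\mathbf x_j\ne\mathbf x'_j)
\]
for all configurations $\mathbf x,\mathbf x'$, where $c_j\ge0$. Then, for independent coordinates and $t>0$,
\[
\log Ee^{t(f(X)-Ef(X))}\le\frac{t^2}2\sum_jEc_j(X)^2.
\]

Take $f=\sum_i(a_i\zeta_i-|a_i|Y_i)$. Its $i$th term lies in $[-2|a_i|Y_i,0]$. So this term increases by at most $2|a_i|Y_i(\mathbf x)$ when $\mathbf x$ is replaced by $\mathbf x'$. It does not change at all if the two configurations agree on $B(i,R_i(\mathbf x))$. We may therefore take
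\[
c_j=2\sum_i|a_i|Y_i\one(R_i\ge|i-j|).
\]
Then $\|c_j\|_2\le C\sum_i|a_i|(1+|i-j|)^{-d-1}$, and Young's convolution inequality gives $\sum_jEc_j^2\le C\sum_ia_i^2$.

By independence, $E\exp(2\sum_i|a_i|(Y_i-EY_i))\le\exp(C\sum_ia_i^2)$. The Cauchy--Schwarz inequality combines the two bounds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{trunc}]
For $0\le u\le1$, let $\zeta_i=u\xi_i^\ell+(1-u)\xi_i^{\ell/2}$ and $T(u)=\sum_i\zeta_i$. Each $\zeta_i$ is a score with radius $R_i\wedge\ell$, and hence also with radius $R_i$. We group the sites into blocks so that \eqref{hypA} holds.

Let $L=\ell$ in cases (i) and (ii), and $L=\lceil\ell^{1-\beta/d}\rceil$ in case (iii). For each $b\in\Z^d$ such that $\Lambda_b=\Lambda\cap(Lb+[0,L)^d)$ is non-empty, put $\tilde X_b=(X_i)_{i\in\Lambda_b}$ and
\[
\tilde R_b=\Big\lceil\max_{i\in\Lambda_b}\frac{R_i\wedge\ell}L\Big\rceil,\qquad\tilde\xi_b=\rho_\ell\sum_{i\in\Lambda_b}(\zeta_i-E\zeta_i).
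\]
Any score at $i\in\Lambda_b$ with radius $R_i\wedge\ell$ is a score at $b$ with radius $\tilde R_b$ for the independent family $(\tilde X_b)$. In particular, $\tilde\xi_b$ is such a score. We check \eqref{hypA} for the blocks, with a constant independent of $\ell$ and $u$.

In cases (i) and (ii), $\tilde R_b=1$ and $|\zeta_i|\le Y_i+\ell$. So $|\tilde\xi_b|\le C+\ell^{-d}\sum_{i\in\Lambda_b}Y_i$, and independence and Jensen's inequality give \eqref{hypA}.

In case (iii), $(r/L)^d\le r^\beta$ for $r\le\ell$. So either $\tilde R_b=1$, or $\tilde R_b^d\le2^dR_i^\beta$ for some $i\in\Lambda_b$ with $R_i>L$. Hence
\[
E\exp\Big(\frac{\tilde R_b^d}{2^{d+1}M}\Big)\le e+L^dMe^{-L^\beta/(2M)}\le C.
\]
Also $|\zeta_i|\le Y_i$ and $\rho_\ell^2L^d\le2^d$. Applying Lemma \ref{bern} for each of the $2^{|A|}$ choices of signs gives
\[
E\exp\Big(\frac1{4M}\sum_{b\in A}|\tilde\xi_b|\Big)\le2^{|A|}e^{C|A|}.
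\]

Proposition \ref{disc} now applies to the blocks in all cases. For $|z|\le2c_0\rho_\ell$ it shows that $Ee^{zT(u)}\ne0$, and that
\begin{equation}\label{blocktilt}
|EFe^{zT(u)}|\le C\|F\|_4\,|Ee^{zT(u)}|
\end{equation}
for every score $F$ at a site $i$ with radius $R_i\wedge\ell$.

For $F=\xi_i^\ell-\xi_i^{\ell/2}$ we have $\|F\|_4\le\||\xi_i|+Y_i\|_8\,\pi_{\ell/2}^{1/8}$. Summing \eqref{blocktilt} over $i$ therefore bounds $|\partial_u\log Ee^{zT(u)}|$ by $Cn\pi_{\ell/2}^{1/8}$. Integrating over $u$ gives the first estimate of the lemma. For the second, take $u=1$ and $F=1-\one(G_i^\ell)$ in \eqref{blocktilt}, and sum over $i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{high}]
Let $D_j$ be the change in $T_\ell$ when $X_j$ is replaced by an independent copy. Only scores with $R_i\ge|i-j|$ can change. So for $p>8d$,
\[
\|D_j\|_4\le2\sum_i\|\xi_i^\ell\|_8\,P(R_i\ge|i-j|)^{1/8}\le C.
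\]
The Efron--Stein inequality gives $\sum_jED_j^2\ge n/M$. Hence at least $cn$ sites have $ED_j^2\ge1/(2M)$. By the fourth moment bound, there is $c_1\in(0,1)$ such that the event $\mathcal E_j=\{c_1\le|D_j|\le1/c_1\}$ has probability at least $c$ at each of these sites. Among them choose a set $\Lambda_0$ of at least $cn\ell^{-d}$ sites with mutual distances greater than $4\ell$.

For $j\in\Lambda_0$ let $h_j=\sum_{|i-j|\le\ell}\xi_i^\ell$. It depends only on the coordinates in $B(j,2\ell)$, and these balls are disjoint. The remainder $T_\ell-\sum_{j\in\Lambda_0}h_j$ does not depend on $(X_j)_{j\in\Lambda_0}$. Let $E_j$ denote integration over $X_j$ alone, and put
\[
\chi_j=|E_je^{(\theta+\ii t)h_j}|\,/\,E_je^{\theta h_j}.
\]
The $\chi_j$ are independent. Integrating first over $(X_j)_{j\in\Lambda_0}$ and then using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{chi}
|Ee^{(\theta+\ii t)T_\ell}|\le E\Big[e^{\theta T_\ell}\prod_{j\in\Lambda_0}\chi_j\Big]\le e^{K_\ell(2\theta)/2}\prod_{j\in\Lambda_0}(E\chi_j^2)^{1/2}.
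\end{equation}

Let $h_j'$ be $h_j$ with $X_j$ resampled, so that $|D_j|=|h_j-h_j'|$. Put $V_j=e^{\theta(h_j+h_j')}/(E_je^{\theta h_j})^2$. For $|t|\le c_1$,
\[
1-E\chi_j^2=E[V_j(1-\cos tD_j)]\ge ct^2E[V_j\one(\mathcal E_j)]\ge ct^2\,\frac{P(\mathcal E_j)^2}{EV_j^{-1}}.
\]
By H\"older's and Jensen's inequalities, $EV_j^{-1}\le Ee^{4\theta|h_j|}$. This is at most $C$, because $|h_j|\le\sum_{|i-j|\le\ell}(Y_i+\ell)$ and $\theta\le c\ell^{-d-1}$. Hence $E\chi_j^2\le1-ct^2$.

Finally, \eqref{deriv} gives $K_\ell(2\theta)/2\le K_\ell(\theta)+Cn\theta^2$. Substituting both bounds into \eqref{chi} completes the proof.
\end{proof}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Baryshnikov, Yu., Eichelsbacher, P., Schreiber, T. and Yukich, J. E. (2008). Moderate deviations for some point measures in geometric probability. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 44}.
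\item Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\item Chazottes, J.-R., Gallo, S. and Takahashi, D. (2026). Finitary coding and Gaussian concentration for random fields. Preprint.
\item Dobrushin, R. L. (1996). Estimates of semi-invariants for the Ising model at low temperatures. \emph{Amer. Math. Soc. Transl. Ser. 2} {\bf 177}.
\item Dobrushin, R. L. and Tirozzi, B. (1977). The central limit theorem and the problem of equivalence of ensembles. \emph{Comm. Math. Phys.} {\bf 54}.
\item D\"oring, H., Jansen, S. and Schubert, K. (2022). The method of cumulants for the normal approximation. \emph{Probab. Surv.} {\bf 19}.
\item Eichelsbacher, P., Rai\v c, M. and Schreiber, T. (2015). Moderate deviations for stabilizing functionals in geometric probability. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 51}.
\item Fang, X., Luo, L. and Shao, Q.-M. (2019). Skewness correction in tail probability approximations for sums of local statistics. arXiv preprint.
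\item Fenzl, M. (2019). Asymptotic results for stabilizing functionals of point processes having fast decay of correlations. arXiv:1909.13274.
\item F\'eray, V., M\'eliot, P.-L. and Nikeghbali, A. (2016). \emph{Mod-$\phi$ Convergence: Normality Zones and Precise Deviations}. Springer.
\item Grote, J. and Th\"ale, C. (2018). Concentration and moderate deviations for Poisson polytopes and polyhedra. \emph{Bernoulli} {\bf 24}.
\item Gruber, C. and Kunz, H. (1971). General properties of polymer systems. \emph{Comm. Math. Phys.} {\bf 22}.
\item Heinrich, L. (1990). Some bounds of cumulants of $m$-dependent random fields. \emph{Math. Nachr.} {\bf 149}.
\item Heinrich, L. (2005). Large deviations of the empirical volume fraction for stationary Poisson grain models. \emph{Ann. Appl. Probab.} {\bf 15}.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} {\bf 58}.
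\item Jirak, M. (2026). Optimal Cram\'er-type moderate deviation principles, optimal transport and weak dependence. arXiv:2612.02925.
\item Lachi\`eze-Rey, R., Schulte, M. and Yukich, J. E. (2019). Normal approximation for stabilizing functionals. \emph{Ann. Appl. Probab.} {\bf 29}.
\item Liu, H.-L., Liu, S.-H. and Lu, D. (2026). Refined Cram\'er-type moderate deviations by Stein's method under dependence. arXiv:2610.29078.
\item Liu, S.-H. and Zhang, Z.-S. (2023). Cram\'er-type moderate deviations under local dependence. \emph{Ann. Appl. Probab.} {\bf 33}.
\item Marton, K. (1996). A measure concentration inequality for contracting Markov chains. \emph{Geom. Funct. Anal.} {\bf 6}.
\item Ott, S. (2020). Weak mixing and analyticity of the pressure in the Ising model. \emph{Comm. Math. Phys.} {\bf 377}.
\item Penrose, M. D. and Yukich, J. E. (2001). Central limit theorems for some graphs in computational geometry. \emph{Ann. Appl. Probab.} {\bf 11}.
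\item Petrov,V. V. (1975). \emph{Sums of Independent Random Variables}. Springer.
\item Reitzner, M. (2005). Central limit theorems for random polytopes. \emph{Probab. Theory Related Fields} {\bf 133}.
\item Schreiber, T., Penrose, M. D. and Yukich, J. E. (2007). Gaussian limits for multidimensional random sequential packing at saturation. \emph{Comm. Math. Phys.} {\bf 272}.
\item Vu, V. H. (2005). Sharp concentration of random polytopes. \emph{Geom. Funct. Anal.} {\bf 15}.
\end{list}

\end{document}
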